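\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{remk}[thm]{Remark}
\newtheorem{quest}[thm]{Question}

\DeclareMathOperator{\supp}{supp}

\title{\large{\uppercase{A Direct Proof that the Linear Strand Generates\\ the Koszul Homology of a Forest}}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem, due to Zheng and to Diethorn, that the lowest linear strand generates the Koszul homology algebra of a polynomial ring modulo the edge ideal of a forest. After a single boundary is subtracted, every multihomogeneous Koszul cycle of positive degree becomes the product of a linear cycle and a cycle of smaller degree. The proof uses only the Leibniz rule and the monomial basis of the Koszul complex, and needs no free resolutions or exact sequences. The same argument extends the theorem to chordal graphs.
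\end{abstract}

\section{Introduction}

Let $R$ be a standard graded algebra over a field $k$. The homology $H(R)$ of the Koszul complex on a basis of $R_1$ is a bigraded $k$-algebra. We write $H_i(R)_j$ for its component of homological degree $i$ and internal degree $j$, whose dimension is the Betti number $\beta_{i,j}$ of $R$ over the symmetric algebra of $R_1$. The subspace $\bigoplus_i H_i(R)_{i+1}$ is called the \textit{lowest linear strand}. When $R$ is a Koszul algebra, $H_i(R)_j$ vanishes for $j>2i$ \cite{ACI1}, and products of classes from this strand span the components with $j=2i$ \cite[Thm 5.1]{ACI2} and with $j=2i-1$ \cite[Thm 3.1]{BDGMS}. The following question of Avramov, recorded in \cite{BDGMS}, asks whether the pattern continues.

\begin{quest}\label{quest}
Does the lowest linear strand generate $H(R)$ as a $k$-algebra whenever $R$ is Koszul?
\end{quest}

Quotients by edge ideals are Koszul, and both answers occur among them. Boocher, D'Al\`i, Grifo, Monta\~no and Sammartano showed that the answer is yes for paths and no for cycles of length $3m+1$ with $m\geq 2$ \cite[Thm 3.15]{BDGMS}. Diethorn showed that it is yes for all forests \cite{Diethorn}. Her proof builds the minimal free resolution by iterated mapping cones, describes the comparison maps through a multiplication on the resolution, and factors the Koszul cycles produced by a formula of Herzog and Maleki \cite{HM}.

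The generation theorem for trees also appears, with a different proof, in earlier work of Zheng \cite[Sec 2]{Zheng}, which is the closest to ours. Zheng uses the multigraded shifts in minimal resolutions to break a long exact sequence of Koszul homology into short exact sequences. An induction through these sequences and the associated colon ideals gives a basis of homology represented by monomial cycles, even for simplicial forests. In the case of graphs, these monomial cycles are then factored into linear ones.

In this paper we prove the theorem, for every forest and every field, by factoring an arbitrary multihomogeneous cycle. No basis of homology has to be found first. Given such a cycle, we choose a vertex $v$ with at most one neighbor in the support of its multidegree, and subtract a boundary so that $x_v$ annihilates the cycle. If anything remains, then $v$ has a neighbor $u$ and $x_u$ occurs in every term. This forces a linear cycle centered at $u$ to split off as a factor, and induction finishes the proof.

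The idea of deleting the neighbor of a leaf together with all of its own neighbors is not new. It appears in recursions for Betti numbers \cite[Thm 5.8]{HVT}, \cite[Sec 4]{Kimura}. It is also familiar from the topology of independence complexes, which Hochster's formula relates to $H(R)$; see \cite{EH} for forests, and \cite[Lemma 2.5]{Engstrom} for vertices whose neighbors form a clique. Our contribution is to carry out this reduction on Koszul cycles themselves, where it takes a few lines and exhibits the products. The proof of the theorem relies on none of the results just cited.

Section 2 fixes notation. Section 3 contains two lemmas on cycles, valid for every graph. In Section 4 we deduce the theorem, recover a formula of Roth and Van Tuyl, and extend the theorem to chordal graphs.

\section{Preliminaries}

Throughout, $k$ is an arbitrary field and $Q=k[x_1,\dots,x_n]$.

\subsection{Edge Ideals}

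Let $G$ be a simple graph on the vertices $1,\dots,n$. Its \textit{edge ideal} $I_G\subseteq Q$ is generated by the products $x_sx_t$ for which $s$ and $t$ are adjacent, and we put $R=Q/I_G$. A \textit{forest} is a graph without cycles. We need only one property of forests.

\begin{remk}\label{remkforest}
Every nonempty set $W$ of vertices of a forest contains a vertex with at most one neighbor in $W$. An endpoint of a longest path inside $W$ is such a vertex.
\end{remk}

\subsection{The Koszul Complex}

The Koszul complex $K$ of $R$ is the exterior algebra over $R$ on $e_1,\dots,e_n$, with the $R$-linear differential determined by $\partial(e_t)=x_t$ and the Leibniz rule. For $S=\{s_1<\dots<s_i\}$ we write $e_S=e_{s_1}\cdots e_{s_i}$. The elements $me_S$, where $m$ is a monomial of $Q$ outside $I_G$, form a $k$-basis of $K$, and we call them the \textit{monomials} of $K$. We say that $me_S$ \textit{contains} $x_t$ if $x_t$ divides $m$, and that it \textit{contains} $e_t$ if $t\in S$. The \textit{terms} of an element of $K$ are the monomials that occur in it with nonzero coefficient.

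Give both $x_t$ and $e_t$ the multidegree $\varepsilon_t$, the $t$-th unit vector of $\mathbb{N}^n$. An element of multidegree $a$ has internal degree $|a|=a_1+\dots+a_n$, and we set $\supp(a)=\{t : a_t>0\}$. The differential preserves multidegrees, so $H(R)$ is spanned by the classes of multihomogeneous cycles. The next two facts are read off from the monomial basis.

\begin{remk}\label{remkterms}\hfill
\begin{itemize}
\item[(i)] Let $z\in K$ have multidegree $a$. If $t\in\supp(a)$, then each term of $z$ contains $x_t$ or $e_t$. If $t\notin\supp(a)$, then no term of $z$ contains either.
\item[(ii)] Let $u$ be a vertex and $N$ a set of vertices, possibly empty. Multiplication by $x_ue_N$ kills exactly the monomials that contain $x_t$ for a neighbor $t$ of $u$, or $e_t$ for some $t\in N$. Up to sign, it sends the other monomials to distinct monomials. Hence $x_ue_N$ kills an element of $K$ only if it kills each of its terms.
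\end{itemize}
\end{remk}

The generators will be the following elements, which are the linear monomial cycles of \cite{Zheng}.

\begin{defn}
A \textit{star cycle} is an element $x_ue_N$, where $N$ is a set of neighbors of $u$. It is a cycle because $x_ux_t=0$ in $R$ for all $t\in N$. Its class lies in $H_{|N|}(R)_{|N|+1}$, and thus in the lowest linear strand.
\end{defn}

\section{Factoring Cycles}

In this section $G$ is any graph. We first adjust a cycle by a boundary.

\begin{lemma}\label{lemmakill}
Let $z$ be a cycle of multidegree $a$ and let $v\in\supp(a)$. Then $z$ is homologous to a cycle $z'$ of multidegree $a$ with $x_vz'=0$.
\end{lemma}

\begin{proof}
By Remark \ref{remkterms}(i), we can write $z=e_vp+x_vq$ with $p$ and $q$ of multidegree $a-\varepsilon_v$. Set
\[
z'=z-\partial(e_vq)=e_v(p+\partial q).
\]
Then $e_vz'=0$, and applying $\partial$ gives $0=x_vz'-e_v\partial z'=x_vz'$.
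\end{proof}

Next we show that a variable common to all terms of a cycle brings a whole star cycle with it.

\begin{lemma}\label{lemmafactor}
Let $z$ be a nonzero cycle of multidegree $a$, all of whose terms contain $x_u$. Let $N$ be the set of neighbors of $u$ in $\supp(a)$. Then $z=x_ue_N\,y$ for a multihomogeneous cycle $y$ of internal degree less than $|a|$.
\end{lemma}

\begin{proof}
Let $t\in N$. No term of $z$ contains $x_t$, since $x_ux_t=0$. By Remark \ref{remkterms}(i), every term therefore contains $e_t$, and $a_t=1$. Removing the factor $x_ue_N$ from each term gives $z=x_ue_N\,y$, where the multidegree
\[
b=a-\varepsilon_u-\sum_{t\in N}\varepsilon_t
\]
of $y$ is zero at every neighbor of $u$. Since $z$ and $x_ue_N$ are cycles, the Leibniz rule gives $x_ue_N\,\partial y=0$. But $\partial y$ also has multidegree $b$, so none of its terms contains $x_t$ or $e_t$ for a neighbor $t$ of $u$. Hence $\partial y=0$ by Remark \ref{remkterms}(ii).
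\end{proof}

\section{The Main Result}

We now answer Question \ref{quest} for forests.

\begin{thm}\label{thmmain}
Let $G$ be a forest and $R=Q/I_G$. Then the classes of star cycles generate $H(R)$ as a $k$-algebra. In particular, $H(R)$ is generated by $\bigoplus_iH_i(R)_{i+1}$.
\end{thm}

\begin{proof}
Let $A$ be the subalgebra generated by these classes, and let $z$ be a cycle of multidegree $a$. We prove that $[z]\in A$ by induction on $|a|$. If $a=0$, then $z\in k$. Otherwise, by Remark \ref{remkforest}, some $v\in\supp(a)$ has at most one neighbor in $\supp(a)$.

By Lemma \ref{lemmakill} we may assume that $x_vz=0$, and we may also assume that $z\neq0$. By Remark \ref{remkterms}, each term of $z$ then contains $x_u$ for some neighbor $u$ of $v$ in $\supp(a)$. By the choice of $v$, this $u$ is the same for all terms. Lemma \ref{lemmafactor} now gives $[z]=[x_ue_N][y]$, and $[y]\in A$ by induction.
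\end{proof}

\begin{ex}
Let $I_G=(x_1x_2,\,x_2x_3,\,x_3x_4,\,x_4x_5)$. The element
\[
z=x_1x_3\,e_2e_4e_5+x_1x_5\,e_2e_3e_4
\]
is a cycle, although neither of its terms is. Take $v=1$. In Lemma \ref{lemmakill} we have $p=0$ and $q=x_3e_2e_4e_5+x_5e_2e_3e_4$, so that $\partial q=x_2x_5e_3e_4$. Thus $z$ is homologous to $e_1\partial q=(x_2e_1e_3)(x_5e_4)$, a product of two star cycles.
\end{ex}

As in \cite{Diethorn}, one also obtains the formula of Roth and Van Tuyl \cite[Cor 2.6]{RVT} for the linear Betti numbers.

\begin{cor}
If $G$ is a forest, then $\beta_{1,2}(R)$ is the number of edges of $G$, and
\[
\beta_{i,i+1}(R)=\sum_{u=1}^n\binom{\deg(u)}{i}\qquad\text{for } i\geq2.
\]
\end{cor}

\begin{proof}
Let $i\geq1$. In a product of $s$ star cycles, the internal degree exceeds the homological degree by $s$. By Theorem \ref{thmmain}, $H_i(R)_{i+1}$ is therefore spanned by the classes of the star cycles $x_ue_N$ with $|N|=i$. None of these is a boundary. Indeed, the only monomial of the same multidegree in homological degree $i+1$ is $e_{N\cup\{u\}}$, and its boundary has $i+1\geq2$ terms.

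If $i\geq2$, then $u$ is the only vertex of $N\cup\{u\}$ adjacent to all the others, so distinct pairs $(u,N)$ give distinct multidegrees. If $i=1$, distinct edges give distinct multidegrees, and the two star cycles on an edge $\{u,t\}$ are homologous because $\partial(e_ue_t)=x_ue_t-x_te_u$.
\end{proof}

We finish with the extension to \textit{chordal} graphs, that is, graphs with no induced cycle of length at least four. A theorem of Dirac \cite{Dirac} states that every nonempty chordal graph has a vertex whose neighbors are pairwise adjacent. The Betti numbers of chordal graphs are treated in \cite{HVT,Kimura}, but we do not know of a reference for the following statement about products.

\begin{thm}\label{thmchordal}
If $G$ is chordal and $R=Q/I_G$, then the classes of star cycles generate $H(R)$ as a $k$-algebra.
\end{thm}

\begin{proof}
We use the induction from the proof of Theorem \ref{thmmain}. Let $z$ be a cycle of multidegree $a\neq0$. The subgraph induced on $\supp(a)$ is chordal, so we can choose $v\in\supp(a)$ whose set $U$ of neighbors in $\supp(a)$ is a clique. By Lemma \ref{lemmakill} we may assume that $x_vz=0$, so each term of $z$ contains $x_u$ for some $u\in U$.

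Since $U$ is a clique, no monomial of $K$ contains two different variables $x_u$ with $u\in U$. Thus $z=\sum_{u\in U}z_u$, where $z_u$ is the part of $z$ whose terms contain $x_u$. Every term of $\partial z_u$ again contains $x_u$, so no two of the elements $\partial z_u$ have a term in common. Their sum is zero, and hence each $z_u$ is a cycle. Applying Lemma \ref{lemmafactor} and the induction hypothesis to each nonzero $z_u$ completes the proof.
\end{proof}

\end{document}
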